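\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the resolution of ladder representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
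We give a short proof that a ladder representation of $\mathbf{GL}_m(F)$, $F$ a non-Archimedean
local field, has a coresolution of Bernstein--Gelfand--Gelfand type by costandard modules. One
Jacquet functor splits the complex into summands, each of which is either the complex of a smaller
ladder or exact because its terms cancel in pairs. The proof uses only the basic theory of segments
and of the Bruhat order. The determinantal formula of Tadi\'c and Lapid--M\'inguez is a consequence
and is not assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field and $G_m=\GL(m,F)$. Representations are smooth, complex and
of finite length, and $\times$ is normalized parabolic induction. Fix an irreducible cuspidal
representation $\rho$ of $G_d$, and put $\rho_c=|\det|^c\rho$ for $c\in\bbZ$. For integers
$\alpha\leq\beta$, the product $\rho_\alpha\times\cdots\times\rho_\beta$ has a unique irreducible
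quotient $\Delta[\alpha;\beta]$. We let $\Delta[\alpha;\alpha-1]$ be the trivial representation of the
trivial group $G_0$, and we put $\Delta[\alpha;\beta]=0$ if $\beta<\alpha-1$.

Consider integers $a_1>\cdots>a_t$ and $b_1>\cdots>b_t$ with $a_i\leq b_i+1$ for all $i$. To a
permutation $w\in S_t$ one attaches a standard and a costandard module,
\begin{align*}
\caI_w&=\Delta[a_{w(1)};b_1]\times\cdots\times\Delta[a_{w(t)};b_t],\\
\caJ_w&=\Delta[a_{w(t)};b_t]\times\cdots\times\Delta[a_{w(1)};b_1].
\end{align*}
The unique irreducible quotient $\pi$ of $\caI_{\Id}$, which is also the socle of $\caJ_{\Id}$, is
called a \emph{ladder representation}. Tadi\'c \cite{Tad95} for Speh representations, and Lapid and
M\'inguez \cite{LM14} in general, proved the determinantal formula
\[[\pi]=\sum_{w\in S_t}(-1)^{l(w)}[\caI_w]\]
in the Grothendieck group. Its non-zero terms are indexed by
\[S_t^0=\{w\in S_t: a_{w(i)}\leq b_i+1\text{ for all }i\}.\]
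This set has a unique longest element $w'_0$ (\cite{LM14}, Lemma 15, or Remark \ref{rmk:top} below).
The main theorem of Renard's paper \cite{Ren26a} lifts the formula to an exact sequence.

\begin{thmA}\label{BGG}
For every ladder representation $\pi$ there is an exact sequence
\[0\to\pi\to\caJ_{\Id}\to\bigoplus_{\substack{w\in S_t^0\\ l(w)=1}}\caJ_w\to
\bigoplus_{\substack{w\in S_t^0\\ l(w)=2}}\caJ_w\to\cdots\to\caJ_{w'_0}\to0.\]
\end{thmA}

We prove Theorem \ref{BGG} by induction on the size of the group. Since the ends $b_i$ are distinct,
the Jacquet module of the complex along $G_d\times G_{m-d}$ is a direct sum of $t$ complexes of the
same shape, the $i$-th having $b_i$ replaced by $b_i-1$. If the ends are still distinct, the
induction hypothesis applies. If two of them have become equal, the terms cancel in pairs. As the
Jacquet functor kills no composition factor, this determines the cohomology.

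We prove exactness for \emph{every} complex whose components are surjective along Bruhat coverings
and zero elsewhere (Theorem \ref{thm:main}). This property passes to Jacquet modules, so the
differentials never have to be computed. The induction also shows that $H^0$ is irreducible, so no
character formula is needed.

\subsection*{Earlier work on resolutions by standard modules}
We know of two complete proofs of Theorem \ref{BGG}.
\begin{itemize}
\item One can transport the resolution of Bernstein, Gelfand and Gelfand \cite{BGG75} from category
$\mathcal O$. This is due to Suzuki (\cite{Suz98}, Theorem 5.1.1) and Barbasch--Ciubotaru
\cite{BC15}; see also Droschl \cite{Dro26}. Suzuki attributes the Hecke algebra version to Cherednik
\cite{Che87}, whose paper we have not consulted. This route needs the BGG theorem, the Arakawa--Suzuki
functor with its values on Verma modules and simple modules, Lusztig's reduction to graded Hecke
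algebras, and the theory of types.
\item Renard \cite{Ren26a} stays with the $p$-adic groups. He assumes the determinantal formula and the
Jacquet modules of ladders \cite{KL12}, and uses a spectral sequence modelled on the expansion of the
determinant along a row. Two multiplicity computations are required, one of them a case analysis of
the Bruhat intervals of length two. He also outlines a geometric proof.
\end{itemize}
The proof below uses none of these ingredients. Everything it quotes is stated in \S\ref{sec:prelim}.

The plan of the induction has precedents. Bowman, Norton and Simental (\cite{BNS18}, \S5) prove the
exactness of BGG complexes for quiver Hecke algebras by restriction, the restricted complex being
either a smaller BGG complex or an exact complex on a wall. Atobe \cite{Ato24} proves his
determinantal formula for classical groups by a parallel induction in the Grothendieck group. The
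closest work is Renard's sequel \cite{Ren26b} on classical groups, where the same alternative
(``unpaired'' and ``paired'' exponents) gives the injectivity of maps built by successive cokernels.
There the construction relies on Atobe's formula, the $p$-adic Kazhdan--Lusztig conjecture and Kato's
extension algebras. Our contribution is to show that for $\GL_m$ this kind of induction proves the
whole theorem from the classical facts alone. We do not treat the extension to balanced
representations, for which see \cite{Ren26a} and \cite{Dro26}.

\subsection*{On the use of artificial intelligence}
This note was written by the AI assistant Claude (Anthropic).

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Segments and the Langlands classification}
A \emph{segment} is a pair of integers $[\alpha;\beta]$ with $\alpha\leq\beta+1$. It is \emph{empty}
if $\alpha=\beta+1$. Two segments, viewed as intervals of $\bbZ$, are \emph{linked} if their union is
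an interval different from both.
\begin{itemize}
\item[(Z)] If no two of the segments $[\alpha_i;\beta_i]$ are linked, then
$\prod_i\Delta[\alpha_i;\beta_i]$ is irreducible and does not depend on the order of the factors
(\cite{Zel80}, Theorems 9.7 and 1.9).
\end{itemize}
Write $[\alpha';\beta']\prec[\alpha;\beta]$ if $\alpha'<\alpha$ and $\beta'<\beta$. A product
$\prod_i\Delta[\alpha_i;\beta_i]$ over a list of segments is \emph{costandard} if no segment is
$\prec$ an earlier one, and \emph{standard} if no segment is $\prec$ a later one. Two costandard
orderings of the same segments differ by a sequence of exchanges of adjacent incomparable segments,
and incomparable segments are not linked. So by (Z) \emph{a costandard product depends, up to
isomorphism, only on its segments}, and likewise a standard product. The contragredient of
$\Delta[\alpha;\beta]$ is the representation $\Delta[-\beta;-\alpha]$ attached to $\rho^\vee$. Hence
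the contragredient exchanges standard and costandard products.
\begin{itemize}
\item[(L)] A costandard product has an irreducible socle, isomorphic to the unique irreducible quotient
of the standard product with the same segments. This socle determines the non-empty segments
(\cite{Rod82}, Th\'eor\`eme 3, and its contragredient).
\end{itemize}

\subsection{Jacquet modules}
Let $r_k$ be the normalized Jacquet functor from $G_{nd}$ to $G_{kd}\times G_{(n-k)d}$. It is exact,
and Frobenius reciprocity reads
$\Hom(\tau,\sigma\times\sigma')=\Hom(r_k\tau,\sigma\otimes\sigma')$. Let
$P=\prod_i\Delta[\alpha_i;\beta_i]$ be a non-zero representation of $G_{nd}$.
\begin{itemize}
\item[(J)] The module $r_kP$ has a filtration whose \emph{pieces} are the
\[\prod_i\Delta[\beta_i-k_i+1;\beta_i]\ \otimes\ \prod_i\Delta[\alpha_i;\beta_i-k_i],\]
one for each $(k_i)$ with $0\leq k_i\leq\beta_i-\alpha_i+1$ and $\sum_ik_i=k$ (\cite{BZ77}, 2.12;
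\cite{Zel80}, 9.5).
\item[(N)] If $n\geq1$, then $r_1\tau\neq0$ for every non-zero subquotient $\tau$ of $P$. Indeed, an
irreducible subquotient of $P$ embeds in some $\rho_{c_1}\times\cdots\times\rho_{c_n}$ (\cite{BZ77},
Theorems 2.5 and 2.9).
\end{itemize}
The \emph{weight} of a piece is the sum $h$ of the $k$ integers occurring in the segments to the left of
$\otimes$. A scalar matrix $z\in G_{kd}$ acts on the piece by $\omega_\rho(z)^k|z|^{dh}$, where
$\omega_\rho$ is the central character of $\rho$. Taking generalized eigenspaces of a uniformizer $z$,
we see that \emph{a piece whose weight is shared by no other piece is a direct summand of $r_kP$}.

By (J) and Frobenius reciprocity,
\begin{equation}\label{eq:peel}
\Delta[\alpha;\beta]\hookrightarrow\rho_\beta\times\Delta[\alpha;\beta-1]\qquad(\alpha\leq\beta).
\end{equation}
Finally, if $\sigma$ and $\sigma'$ are irreducible, Schur's lemma gives
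\begin{equation}\label{eq:schur}
\Hom(\sigma\otimes X,\sigma'\otimes X')=\Hom(\sigma,\sigma')\otimes\Hom(X,X').
\end{equation}

\subsection{Bruhat order}
Let $s_i=(i,i+1)\in S_t$. We write $x\lessdot y$ if $x<y$ in the Bruhat order and $l(y)=l(x)+1$.
\begin{itemize}
\item[(B1)] If $x\lessdot y$, then $y=x\cdot(i,j)$ with $i<j$ and $x(i)<x(j)$, and no $k$ satisfies both
$i<k<j$ and $x(i)<x(k)<x(j)$ (\cite{BB05}, Lemma 2.1.4).
\item[(B2)] If $x<y$, $x<xs_i$ and $ys_i<y$, then $xs_i\leq y$ (\cite{BB05}, Proposition 2.2.7).
\item[(B3)] An interval of length two has four elements $x\lessdot u,v\lessdot y$. There are signs
$\varepsilon(x,y)=\pm1$, indexed by the coverings, such that
$\varepsilon(x,u)\varepsilon(u,y)=-\varepsilon(x,v)\varepsilon(v,y)$ for every such interval
(\cite{BGG75}, \S10; \cite{BB05}, Lemma 2.7.3 and Corollary 2.7.14).
\end{itemize}

\section{Maps between costandard modules}\label{sec:maps}

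The two lemmas of this section are known. Emerton and Helm (\cite{EH14}, \S4.3) obtain them using
Whittaker models, and the second is also in \cite{Ren26a}, \S2. We prove them from (Z) and (J). The
first proof uses the highest derivatives of Jantzen \cite{Jan07} and M\'inguez \cite{Min09}.

\begin{lemma}\label{lem:hom}
If $J$ and $J'$ are costandard products for $G_{nd}$, then $\dim\Hom(J,J')\leq1$.
\end{lemma}

\begin{proof}
Taking contragredients, we may prove this for standard products $I$, $I'$ instead. We use induction
on $n$, the case $n=0$ being clear. Discard the empty segments and order both products by weakly
decreasing ends. We may assume that $I$ and $I'$ have the same cuspidal support. Let $c$ be the largest
integer such that $\rho_c$ occurs in it, and let $k$ be its multiplicity. In each product, the
segments ending at $c$ are exactly the first $k$. Lowering these $k$ ends to $c-1$ gives standard
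products $I_-$ and $I'_-$.

By (Z), the product $\sigma=\rho_c\times\cdots\times\rho_c$ ($k$ factors) is irreducible, and $\rho_c$
commutes with every $\Delta[\alpha;c]$. Apply \eqref{eq:peel} to the factors $k,k-1,\ldots,1$ of $I'$ in
turn, each time moving $\rho_c$ to the left. This gives $I'\hookrightarrow\sigma\times I'_-$. The only
piece of $r_kI$ of weight $kc$ is $\sigma\otimes I_-$. Therefore
\begin{align*}
\Hom(I,I')\hookrightarrow\Hom(r_kI,\sigma\otimes I'_-)
&=\Hom(\sigma\otimes I_-,\sigma\otimes I'_-)\\
&=\Hom(I_-,I'_-),
\end{align*}
and the induction hypothesis applies.
\end{proof}

From now on $a_1>\cdots>a_t$ are fixed, and the ends vary. For any $b\in\bbZ^t$ and $w\in S_t$, put
\[\caJ_w(b)=\Delta[a_{w(t)};b_t]\times\cdots\times\Delta[a_{w(1)};b_1],\qquad
n(b)=\sum_i(b_i-a_i+1).\]
We call $b$ \emph{strict} if $b_1>\cdots>b_t$. In that case $\caJ_w(b)$ is zero or a costandard product
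for $G_{n(b)d}$.

\begin{lemma}\label{lem:cover}
If $b$ is strict and $x\lessdot y$, there is a surjection $\caJ_x(b)\to\caJ_y(b)$.
\end{lemma}

\begin{proof}
We may assume $\caJ_y(b)\neq0$. Take $i<j$ as in (B1), and put $\alpha=a_{x(i)}$, $\alpha'=a_{x(j)}$,
$\beta=b_i$, $\beta'=b_j$. One passes from $\caJ_x(b)$ to $\caJ_y(b)$ by replacing the segments
$[\alpha';\beta']$, $[\alpha;\beta]$ with $[\alpha;\beta']$, $[\alpha';\beta]$. We have
$\alpha'<\alpha\leq\beta'+1\leq\beta$, the middle inequality because $\caJ_y(b)\neq0$. Put
\[P=\Delta[\alpha';\beta']\times\Delta[\alpha;\beta],\qquad
Q=\Delta[\alpha;\beta']\times\Delta[\alpha';\beta].\]

Viewed as points of $\bbZ^2$, these four segments are the corners of a rectangle. By (B1), none of the
$t-2$ other segments lies in its interior. Let $B$ be the product over those other segments which are
$\succ[\alpha';\beta']$, and $A$ the product over the rest, each in increasing order of the ends. A
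segment of $A$ is not $\succ$ a corner or a segment of $B$, since it would then be
$\succ[\alpha';\beta']$. A segment of $B$ is not $\prec$ a corner, since it would then be interior.
Hence $A\times P\times B$ and $A\times Q\times B$ are costandard, and so
\[\caJ_x(b)\simeq A\times P\times B,\qquad\caJ_y(b)\simeq A\times Q\times B.\]

It remains to map $P$ onto $Q$. Let $k=\beta'-\alpha+1$. Since $\beta'<\beta$, the piece
\[\Delta[\alpha;\beta']\otimes\big(\Delta[\alpha';\alpha-1]\times\Delta[\alpha;\beta]\big)\]
of $r_kP$ has smaller weight than every other piece, so it is a direct summand. By the definition of
$\Delta[\alpha';\beta]$, it maps onto $\Delta[\alpha;\beta']\otimes\Delta[\alpha';\beta]$. Frobenius
reciprocity gives a non-zero map $P\to Q$, and $Q$ is irreducible by (Z).
\end{proof}

\section{The coresolution and the proof of Theorem \ref{BGG}}\label{sec:complex}

\subsection{Construction of the complex}

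\begin{defi}
Let $b\in\bbZ^t$. A \emph{BGG complex of type $b$} is a cochain complex $(C,\delta)$ with
$C^k=\bigoplus_{l(w)=k}\caJ_w(b)$, such that the component $\delta_{x,y}:\caJ_x(b)\to\caJ_y(b)$ of
$\delta$ is surjective if $x\lessdot y$, and zero otherwise.
\end{defi}

In such a complex every $\caJ_w(b)$ is a quotient of $\caJ_{\Id}(b)$. In particular $C=0$ if
$\caJ_{\Id}(b)=0$.

\begin{prop}\label{prop:exist}
If $b$ is strict, there is a BGG complex of type $b$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cover}, we can choose surjections $\phi_{x,y}:\caJ_x(b)\to\caJ_y(b)$ for
$x\lessdot y$, and surjections $p_w:\caJ_{\Id}(b)\to\caJ_w(b)$ for all $w$. By Lemma \ref{lem:hom}, we
can rescale each $\phi_{x,y}$ so that $\phi_{x,y}\,p_x=p_y$. For $x\lessdot u\lessdot y$ we then have
$\phi_{u,y}\phi_{x,u}\,p_x=p_y$, so that $\phi_{u,y}\phi_{x,u}$ does not depend on $u$. By (B3), the maps
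$\delta_{x,y}=\varepsilon(x,y)\phi_{x,y}$ satisfy $\delta^2=0$.
\end{proof}

\subsection{Jacquet modules of the complex}
Let $e_1,\ldots,e_t$ be the standard basis of $\bbZ^t$.

\begin{lemma}\label{lem:jacquet}
Let $b$ be strict with $n(b)\geq1$, and let $C$ be a BGG complex of type $b$. Then
\[r_1C\simeq\bigoplus_{i=1}^t\rho_{b_i}\otimes C_i,\]
where $C_i$ is a BGG complex of type $b-e_i$.
\end{lemma}

\begin{proof}
The pieces of $r_1\caJ_w(b)$ have distinct weights, so by (J)
\[r_1\caJ_w(b)\simeq\bigoplus_{i=1}^t\rho_{b_i}\otimes\caJ_w(b-e_i).\]
Here the $i$-th summand is zero if $[a_{w(i)};b_i]$ is empty, and both sides are zero if $\caJ_w(b)$ is.
By \eqref{eq:schur}, $r_1(\delta_{x,y})=\bigoplus_i1\otimes\delta^{(i)}_{x,y}$ for some maps
$\delta^{(i)}_{x,y}:\caJ_x(b-e_i)\to\caJ_y(b-e_i)$. As $r_1$ is exact, these maps are surjective when
$\delta_{x,y}$ is surjective and zero when it is zero, and $\delta^{(i)}$ has square zero.
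\end{proof}

\begin{lemma}\label{lem:wall}
If $b_i=b_{i+1}$ for some $i$, every BGG complex $C$ of type $b$ is exact.
\end{lemma}

\begin{proof}
Put $s=s_i$. The products $\caJ_w(b)$ and $\caJ_{ws}(b)$ differ by the exchange of two adjacent factors
with the same end, so they are isomorphic by (Z). Hence, for $w<ws$, the surjection $\delta_{w,ws}$ is
an isomorphism, its source and target having the same finite length.

Write $C=C'\oplus C''$, where $C'$ is the sum of the terms with $w<ws$ and $C''$ the sum of the others.
If $x\lessdot y$, $x<xs$ and $ys<y$, then $y=xs$ by (B2). So the component $C'\to C''$ of $\delta$ is
$\bigoplus_{w<ws}\delta_{w,ws}$, which is bijective. It follows that $\delta$ is injective on $C'$ and
that $C=C'\oplus\delta C'$. Therefore $\ker\delta=\delta C'$, and $C$ is exact.
\end{proof}

\subsection{End of the proof}
For $b$ strict, let $\pi(b)$ be the socle of $\caJ_{\Id}(b)$. By (L), it is irreducible if
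$a_i\leq b_i+1$ for all $i$. Otherwise it is zero.

\begin{thm}\label{thm:main}
Let $b$ be strict and let $C$ be any BGG complex of type $b$. Then $H^0(C)=\pi(b)$, and $H^k(C)=0$ for
$k>0$.
\end{thm}

\begin{proof}
We may assume $a_i\leq b_i+1$ for all $i$, since otherwise $C=0$. We use induction on $n(b)\geq0$.
If $n(b)=0$, then $b_i=a_i-1$ for all $i$. In that case $\caJ_w(b)\neq0$ forces $w(i)\geq i$ for all
$i$, that is $w=\Id$, and $C$ is the trivial representation of $G_0$ in degree $0$.

Let $n(b)\geq1$. Call $i$ \emph{removable} if $a_i\leq b_i$ and $b-e_i$ is strict, and consider the
complexes $C_i$ of Lemma \ref{lem:jacquet}. If $i$ is removable, the induction hypothesis applies to
$C_i$. If not, then either $a_i=b_i+1$ and $C_i=0$, or $b_i-1=b_{i+1}$ and $C_i$ is exact by Lemma
\ref{lem:wall}. Since $r_1$ is exact, we get $r_1H^k(C)=0$ for $k>0$, and
\begin{equation}\label{eq:H0}
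r_1H^0(C)\simeq\bigoplus_{i\text{ removable}}\rho_{b_i}\otimes\pi(b-e_i).
\end{equation}
By (N), $H^k(C)=0$ for $k>0$.

Next, $\pi(b)\subset H^0(C)$. Indeed, if $\caJ_{s_i}(b)\neq0$, it has the non-empty segment
$[a_{i+1};b_i]$, which is not a segment of $\caJ_{\Id}(b)$. By (L) its socle is not isomorphic to
$\pi(b)$, so $\delta_{\Id,s_i}$ kills $\pi(b)$.

Finally, let $i$ be removable. For $j>i$ we have $b_j\leq b_i-2$, so $\rho_{b_i}$ commutes with
$\Delta[a_j;b_j]$ by (Z). Applying \eqref{eq:peel} to $\Delta[a_i;b_i]$, we obtain
\[\pi(b)\subset\caJ_{\Id}(b)\hookrightarrow\rho_{b_i}\times\caJ_{\Id}(b-e_i).\]
By Frobenius reciprocity, $r_1\pi(b)$ has a composition factor of the form $\rho_{b_i}\otimes\tau$.
Thus the length of $r_1\pi(b)$ is at least the number of removable indices, which by \eqref{eq:H0} is
the length of $r_1H^0(C)$. Hence $r_1(H^0(C)/\pi(b))=0$, and $H^0(C)=\pi(b)$ by (N).
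\end{proof}

\begin{proof}[Proof of Theorem \ref{BGG}]
Apply Theorem \ref{thm:main} to the complex of Proposition \ref{prop:exist}, and omit the terms with
$w\notin S_t^0$, which are zero.
\end{proof}

\begin{example}
Let $a=(2,1,0)$ and $b=(4,2,1)$. The complex $C$ has $1,2,2,1$ non-zero summands in degrees $0,1,2,3$,
and $r_1C$ splits into complexes of types $(3,2,1)$, $(4,1,1)$ and $(4,2,0)$. The first and the last are
coresolutions of smaller ladder representations. In the second, the six terms cancel in the three pairs
$\{w,ws_2\}$. So
\[r_1\pi(4,2,1)\simeq\big(\rho_4\otimes\pi(3,2,1)\big)\oplus\big(\rho_1\otimes\pi(4,2,0)\big).\]
\end{example}

\begin{rmk}
Since $\caI_w$ and $\caJ_w$ have the same composition factors, the Euler characteristic of Theorem
\ref{BGG} is the determinantal formula. Formula \eqref{eq:H0} recovers the Jacquet module $r_1\pi$
computed in \cite{KL12}. One can also apply Theorem \ref{BGG} to $\rho^\vee$ and the segments
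$[-b_{t+1-i};-a_{t+1-i}]$, and take contragredients. The term indexed by $w$ becomes
$\caI_{w_0w^{-1}w_0}$, where $w_0$ is the longest element of $S_t$, and one gets the resolution
\[\cdots\to\bigoplus_{l(w)=2}\caI_w\to\bigoplus_{l(w)=1}\caI_w\to\caI_{\Id}\to\pi\to0.\]
Its exactness at $\caI_{\Id}$ is the description of the maximal proper submodule of $\caI_{\Id}$ in
\cite{LM14}, Theorem 1.
\end{rmk}

\begin{rmk}\label{rmk:top}
The element $w'_0$ serves only to name the last term, and its uniqueness is easy to see. Put
$\mu_i=\min\{j:a_j\leq b_i+1\}$. Then $\mu_1\leq\cdots\leq\mu_t$ and $\mu_i\leq i$, and $S_t^0$ is defined
by the conditions $w(i)\geq\mu_i$. Choose $w(t),w(t-1),\ldots,w(1)$ in turn. There are $i-\mu_i+1$
choices for $w(i)$, and they give $0,1,\ldots,i-\mu_i$ indices $j<i$ with $w(j)>w(i)$. Hence
\[\sum_{w\in S_t^0}q^{l(w)}=\prod_{i=1}^t\big(1+q+\cdots+q^{i-\mu_i}\big),\]
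which is a monic polynomial.
\end{rmk}

\end{document}
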